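# Committee Shuffling with Bounded Corruption

Claude

*Autonomous unpublished manuscript*

## Abstract

In an open distributed system, the nodes are divided into small committees, and each committee should be about as honest as the system as a whole. An adaptive adversary owns at most a fraction $\varepsilon$ of the nodes. It can make its own nodes leave and rejoin, and it can force honest nodes out. Bad nodes cannot be recognized, so the only defence is to move nodes between committees. The known rules for keeping honest majorities against this adversary either need $\varepsilon<1/5$ or move $\Theta(\log^2 n)$ nodes per update.

We show that $O(1/\delta)$ moves per update, in the worst case, keep the bad fraction of every committee below $\varepsilon+\delta$ with high probability (Theorem 1). This holds for every $\varepsilon$, and the system may grow and shrink freely. We also prove a matching lower bound, as part of a general trade-off between the threshold $\tau$ on the bad fraction and the number of moves (Theorem 3). The optimal number is $\Theta(1/(\tau-\varepsilon))$ when $\tau$ is close to $\varepsilon$. For every constant non-integer $c>1$ and $\tau=c\varepsilon$, it is $\Theta(\varepsilon^{-1/\lfloor c\rfloor})$. We also get tight bounds for all $\tau\ge\varepsilon\log(1/\varepsilon)$. The lower bounds hold for arbitrary randomized schemes with amortized cost.

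## 1 Introduction

Distributed hash tables and sharded ledgers cope with Byzantine participants by dividing the *nodes* into *committees* of logarithmic size. A committee can act as one reliable server as long as the fraction of *bad* nodes in it stays below some threshold $\tau$, typically $1/2$ or $1/3$. A random partition has this property if the overall bad fraction $\varepsilon$ is somewhat below $\tau$. The difficulty is to keep the property when the membership changes.

An *update* is a join, a leave, or a *replacement*, meaning a leave and a join at once. Updates are handled one at a time. The adversary chooses each of them after seeing the entire past, including all coins tossed so far. It may remove any node, good or bad, and it decides whether a newcomer is good or bad. This status is hidden from us and never changes. The initial nodes and their statuses are fixed before we form the first committees. The only restriction is that at most a fraction $\varepsilon$ of the current nodes is bad.

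In response to an update we may *move* nodes, that is, place a newcomer or transfer a node to another committee. Moves are expensive, since a moved node has to acquire the state of its new committee. This paper is about how many moves are needed.

Some shuffling is unavoidable. Without it, bad nodes can rejoin until they land in a chosen committee, or the adversary can evict the good members of that committee one by one. If only the first attack is possible, a constant number of moves per update protects honest majorities for any constant $\varepsilon<1/2$. With both attacks, there has been a choice between a constant number of moves and optimal resilience. We get both. For $\varepsilon=1/2-\delta$ with $\delta\le1/6$, we show that the right number of moves is $\Theta(1/\delta)$.

**Applications.** Committees with honest majorities are the basis of the robust hash tables in [AS09, SF12] and of the aggregation protocol in [GGH+11]. RapidChain [ZMR18] reconfigures its shards with a version of the cuckoo rule described below. Thresholds far below $1/2$ are also natural: one may want to guarantee that an entity owning a fraction $\varepsilon$ of the nodes owns at most a fraction $c\varepsilon$ of any shard.

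### 1.1 Background: The cuckoo rule

**When only bad nodes leave.** Scheideler [Sch05] introduced the *rotation rule*, in which a newcomer starts a short chain of random displacements. In the *cuckoo rule* of Awerbuch and Scheideler [AS09], nodes sit on the unit circle. A newcomer gets a random position, and the nodes in a small region around it are sent to new random positions. For $\varepsilon=1/2-\delta$, both rules keep honest majorities with $O(1/\delta)$ expected moves per join. Both assume that the adversary cannot remove good nodes, and that the size of the system is fixed up to a constant factor.

**When good nodes can be forced out.** The *cuckoo&flip rule* [AS07] also shuffles when a node leaves. It moves an expected constant number of nodes, but needs $\varepsilon<1/5$; see also the account in [GGH+11].

Guerraoui, Huc and Kermarrec [GHK13] tolerate any constant $\varepsilon$ below the threshold, and they let the size vary polynomially. After a leave, the affected committee exchanges all its members with random nodes. The committees receiving these members get a biased sample, so they exchange all their members too. This takes $\Theta(\log^2 n)$ moves.

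We know of no earlier lower bound on the number of moves that applies to all schemes.

### 1.2 Our algorithmic solution: Hard capacities and two kinds of swaps

We now describe the *swap rule*. Its parameters are a capacity $k$ and an accuracy $\delta\in(0,1]$. It does not need to know $\varepsilon$.

**Slots and committees.** When there are $n$ nodes, they occupy the slots $1,\dots,n$, initially in uniformly random order. Committee $i=0,1,\dots$ consists of the nodes in slots $ik+1,\dots,(i+1)k$. All non-empty committees except the last thus have exactly $k$ members.

**Filling holes.** On a join, the newcomer takes slot $n+1$. On a leave, the node in the last slot fills the hole. On a replacement, the newcomer fills it. A committee is *touched* if the content of one of its slots changes, so at most two are touched. Hard capacities with hole filling are used for consistent hashing in [MTZ16], and filling from the last position is standard in supervised overlays [KS05].

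**Shuffling.** Let $s=\lceil4/\delta\rceil$. Each touched committee $A$ is now *shuffled* $s$ times. One shuffle goes as follows.

1. Toss a fair coin. On heads, pick $u$ uniformly among the $k$ slots of $A$. On tails, pick $u$ uniformly among all occupied slots.
2. Independently, pick $v$ uniformly among all occupied slots.
3. If $u$ is occupied, swap the nodes in $u$ and $v$.

The swaps on heads pull $A$ towards the global average, but they export its surplus of bad nodes to other committees. This is the bias that leads to the second round of exchanges in [GHK13]. The swaps on tails pull every committee towards the average, just fast enough to cancel that bias.

**Layers for small $\varepsilon$.** If $\tau$ is several times larger than $\varepsilon$, we can do with far fewer than $1/\tau$ moves. Any set of nodes scattered at random at one moment gives each committee at most about $\varepsilon k$ bad nodes. It therefore suffices to keep the population as a union of a few such sets. This scheme is described in Section 4.

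### 1.3 Our results

**Theorem 1.** *The swap rule makes at most $16/\delta+5$ moves in every update. Start it with $n_0$ nodes and run it for $T$ updates against any adversary. Except with probability*
$$(n_0+44T/\delta)\exp(-\delta^2k/24),$$
*every committee $G$ has at most $\varepsilon|G|+\delta k$ bad members at all times.*

Thus $k=O(\delta^{-2}\log N)$ suffices if $n_0,T\le N^{O(1)}$ and $\delta\ge N^{-O(1)}$. A last committee that is too small can be pooled with its predecessor, giving a bad fraction of at most $\varepsilon+2\delta$. We also get the balancing and majority conditions on which the hash table in [AS09] is built.

**Corollary 2.** *The nodes can be given positions on the unit circle, changing only when a node is moved, such that the following holds whenever the conclusion of Theorem 1 does. Every arc $I$ of length at least $16k/n$ contains $\Theta(|I|n)$ nodes, and at most a fraction $\varepsilon+2\delta$ of them are bad.*

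For the general trade-off we use the *fixed-size game*. There are $n=gk$ nodes and $g$ committees, and all updates are replacements. A scheme must always keep the committee sizes between $k/2$ and $2k$. It has *cost* $r$ if, on every fixed sequence of $t$ updates, it makes at most $rt$ moves in expectation. It *fails* if some committee has a bad fraction above $\tau$, initially or after some update has been handled.

Let $R(\varepsilon,\tau)$ be the infimum of those $r$ for which there are schemes of cost $r$, with $g\to\infty$, whose failure probability over $2n$ updates tends to $0$ uniformly over all adversaries. Newcomers must be placed, so $R\ge1$. Also, $R$ is non-increasing in $\tau$. The definition is deliberately lenient, which strengthens the lower bounds. For fixed $\varepsilon$ and $\tau$, our upper bounds hold with $k=O(\log n)$, for polynomially many updates, and with polynomially small failure probability.

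All logarithms below are binary.

**Theorem 3.** *Let $0<\varepsilon\le1/2$, $\tau=c\varepsilon$, $\ell=\log(1/\varepsilon)$ and $R=R(\varepsilon,\tau)$. With absolute constants in the asymptotic notation:*

*(a) If $1<c\le3/2$, then $R=\Theta(1/(\tau-\varepsilon))$.*

*(b) If $j+\eta\le c\le j+1-\eta$ for an integer $j\ge1$ and $0<\eta\le1/2$, then*
$$\Omega(\eta^2/j)\cdot\varepsilon^{-1/j}\;\le\;R\;\le\;O(j^3/\eta^2)\cdot\varepsilon^{-1/j}.$$

*(c) If $2\le c\le\ell$, then $\Omega(c\,2^{\ell/(5c)})\le R\le O(c\,2^{4\ell/c})$.*

*(d) If $c\ge\max\{2,\ell\}$, then $R=\Theta\bigl(1+\ell/\log(2c/\ell)\bigr)$.*

By (b), the cost drops in steps. It is $\Theta(1/\varepsilon)$ for $\tau=1.99\varepsilon$, but only $\Theta(1/\sqrt\varepsilon)$ for $\tau=2.01\varepsilon$. We do not determine the exponent exactly at integer values of $c$, and for superconstant $c=o(\ell)$ the bounds are not tight up to constant factors.

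**Note about the model.** We count moves, and we assume access to unbiased random choices. When the size changes, the swap rule also needs to know the current $n$. Unlike [GHK13], we do not give a message-level protocol for these primitives.

### 1.4 Temporal aggregation as an alternative?

There are general methods for maintaining random assignments against an adaptive adversary. *Proactive resampling*, as developed in [BSS22], redraws an object at exponentially growing ages. Haeupler and Paramonov [HP26] recently proposed *temporal aggregation*, which ensures that the current assignment was drawn at only a few different times. With $O(\log n)$ resamples per update, it keeps loads within a factor $O(\log n)$ of those of a fresh assignment. Their results on dynamic colouring also trade a factor $O(1/\alpha)$ against an overhead of $n^\alpha$.

These methods apply far beyond committees, and our scheme in Section 4 follows the aggregation principle. It adds an optimal merge schedule and a repair step that stops the adversary from draining a committee. It also replaces $n$ by $1/\varepsilon$ in the bounds.

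Our lower bound shows that losses of this kind are inherent for committees. By Theorem 3, a scheme of cost $\log^{O(1)}(1/\varepsilon)$ must let the adversary be overrepresented by a factor $\Omega(\log(1/\varepsilon)/\log\log(1/\varepsilon))$. Moreover, a factor $O(\log(1/\varepsilon))$ requires cost $\Omega(\log(1/\varepsilon))$.

## 2 High Level Analysis

We derive Theorem 3 from Theorem 1 and two technical theorems. The first gives the guarantee of the layered scheme.

**Theorem 4.** *Let $j,r$ be positive integers with $j\varepsilon\le1$ and $\binom{r+j}{j}\ge1/\varepsilon$, and let $0<\eta\le1/10$. The fixed-size game has a scheme that always makes $O(rt/\eta^2)$ moves in the first $t$ updates. For $\tau=(1+9\eta)j\varepsilon$, its failure probability over $T$ updates is $O(gT)\exp(-\Omega(\eta^2\varepsilon k))$.*

The second turns any binary tree into an attack. Our trees are ordered, and every internal vertex has two children.

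**Theorem 5.** *Consider a binary tree with $M$ leaves in which some internal vertices are marked. Suppose that the right subtree of each marked vertex has at most $\kappa$ times as many leaves as its left subtree. Let $h$ be the average, over the leaves $x$, of the number of marked vertices whose right subtree contains $x$. If $0<\alpha\le\varepsilon$ and $\varepsilon+(2M-1)\alpha\le1$, then for every $\tau>\varepsilon$,*
$$\tau-\varepsilon\;\ge\;\alpha\bigl(h-3\kappa R(\varepsilon,\tau)\bigr).$$

For $\alpha=\varepsilon$, the condition is simply $M\le1/(2\varepsilon)$.

### 2.1 The upper bounds

If $\tau\ge1$, then $R=1$, so assume $\tau<1$. Then $j\varepsilon\le1$ in each use of Theorem 4 below. We use that $\binom{r+j}{j}$ is at least both $(r/j)^j$ and $(j/r)^r$.

**Part (a).** Apply Theorem 1 with $\delta=\tau-\varepsilon$. In the fixed-size game, all its committees have exactly $k$ members.

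**Part (b).** Apply Theorem 4 with $\eta/(9j)$ in place of $\eta$, and with $r=\lceil j\varepsilon^{-1/j}\rceil$.

**Part (c).** Apply Theorem 4 with $\eta=1/10$, $j=\lfloor c/2\rfloor\ge c/4$ and $r=\lceil j2^{\ell/j}\rceil\le c\,2^{4\ell/c}$. This works for every $c\ge2$.

**Part (d).** Put $y=c/\ell$. If $y<64$, the previous bound is $O(\ell)$, as required. Otherwise keep $\eta$ and $j$, and take $r=\lceil2\ell/\log y\rceil\le2\ell$. Then $j/r\ge y/8\ge\sqrt y$, so $\binom{r+j}{j}\ge y^{r/2}\ge2^\ell$.

### 2.2 The lower bounds

A *comb* joins $\rho$ trees $T_1,\dots,T_\rho$ of equal size, in this order, using $\rho-1$ new vertices. Starting from single leaves and repeating the construction $d$ times gives a tree with $M=\rho^d$ leaves.

In a *left comb*, for $i=2,\dots,\rho$, the vertex $u_i$ has $T_1,\dots,T_{i-1}$ on its left and $T_i$ on its right. For an integer $1\le w<\rho$, mark those $u_i$ with $i>w$. Then $\kappa=1/w$ and $h=d(1-w/\rho)$. Subject to its conditions on $\alpha$, Theorem 5 gives
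$$\tau-\varepsilon\ge\alpha\bigl(d(1-w/\rho)-3R/w\bigr).\tag{1}$$

In a *right comb*, for $i=1,\dots,\rho-1$, the vertex $u_i$ has $T_i$ on its left and $T_{i+1},\dots,T_\rho$ on its right. Mark every vertex. We may take $\kappa=\rho$, and $h=d(\rho-1)/2\ge d\rho/4$. With $\alpha=\varepsilon$ and $\rho^d\le1/(2\varepsilon)$, we get
$$c\ge d\rho/4-3\rho R.\tag{2}$$

**Part (a).** Let $\delta=\tau-\varepsilon$ and $w=\lfloor1/(32\delta)\rfloor$. If $w=0$, the claim follows from $R\ge1$. Otherwise use (1) with $d=1$, $\rho=4w$ and $\alpha=2\delta$. This is allowed because $\alpha\le\varepsilon\le1/2$ and $2\rho\alpha\le1/2$. We get $1/2\ge3/4-3R/w$, so $R\ge w/12=\Omega(1/\delta)$.

**Part (b).** Let $\rho=\lfloor(2\varepsilon)^{-1/j}\rfloor\ge\varepsilon^{-1/j}/4$ and $w=\lfloor\eta\rho/(2j)\rfloor$. If $w=0$, the claimed bound is $O(1)$. Otherwise (1), with $\alpha=\varepsilon$ and $d=j$, gives
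$$j-\eta\;\ge\;c-1\;\ge\;j-\eta/2-3R/w.$$
Hence $R\ge\eta w/6=\Omega(\eta^2\varepsilon^{-1/j}/j)$.

**Part (d).** Let $y=c/\ell$, $\rho=\lceil(64y)^2\rceil$ and $d=\lfloor(\ell-1)/\log\rho\rfloor$. If $d=0$, the claimed bound is $O(1)$. Otherwise $d\ge\ell/(4\log\rho)$. Since $\log\rho\le\sqrt\rho$, we have $d\rho\ge\ell\sqrt\rho/4\ge16c$. Now (2) gives $R\ge d/16=\Omega(\ell/\log(2y))$.

**Part (c).** Let $d=\lceil4c\rceil\le5c$ and $w=\lfloor(2\varepsilon)^{-1/d}/2\rfloor$. If $w\ge1$, then (1) with $\alpha=\varepsilon$ and $\rho=2w$ gives $c\ge d/2-3R/w$. Hence $R\ge cw/3=\Omega(c\,2^{\ell/(5c)})$. If $w=0$, then $\ell<d+1$, and the claimed bound is $O(\ell)$. It then follows by monotonicity from part (d) at $c=\ell$.

It remains to prove Theorems 1, 4 and 5, and Corollary 2.

## 3 Analysing the swap rule

### 3.1 Basic probability bounds

If $X$ is a sum of independent 0–1 variables with mean at most $\mu$, then for $t>0$ we have the Chernoff bound
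$$\Pr[X\ge\mu+t]\le\exp\bigl(-t^2/(2\mu+t)\bigr).\tag{3}$$
If the mean is exactly $\mu$, the same bound holds for $\Pr[X\le\mu-t]$. The sum of $m$ values sampled without replacement from a population of zeros and ones exceeds its mean by $t$ or more with probability at most $\exp(-2t^2/m)$ [Hoe63].

A non-negative supermartingale starting at $Z_0$ ever reaches the value $Z$ with probability at most $Z_0/Z$. We apply this to exponential potentials, as is usual in drift analysis [Haj82]. For a random variable $\Delta\in\{-1,0,1\}$ and $0<\lambda\le1$, the inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives
$$\mathbf E[e^{\lambda\Delta}]\le1+\lambda\bigl(\mathbf E[\Delta]+\lambda\Pr[\Delta\ne0]\bigr).\tag{4}$$

### 3.2 The effect of one shuffle

The *excess* of a committee $G$ with $X_G$ bad members is $D_G=X_G-\varepsilon|G|$. We fix $\lambda=\delta/6$.

**Lemma 6.** *Suppose that we shuffle $A$ once in a state where $D_A\le\delta k$. Let $G$ be a committee with $D_G\ge3\delta k/4$, and let $\Delta$ be the change in $D_G$. Then $\mathbf E[e^{\lambda\Delta}]\le1$ if $G\ne A$, and $\mathbf E[e^{\lambda\Delta}]\le e^{-\lambda/s}$ if $G=A$.*

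*Proof.* Let $\chi(u)$ indicate that the node in slot $u$ is bad, and let $\mu\le\varepsilon$ be the global bad fraction. If $u$ is unoccupied, then $\Delta=0$. Otherwise
$$\Delta=\bigl(\mathbf 1[u\in G]-\mathbf 1[v\in G]\bigr)\bigl(\chi(v)-\chi(u)\bigr).$$
We bound $Q=\mathbf E[\Delta]+\lambda\Pr[\Delta\ne0]$ conditioned on each outcome of the coin.

On tails, $\mathbf E[\Delta]=2(\mu|G|-X_G)/n\le-2D_G/n$ and $\Pr[\Delta\ne0]\le2k/n$. Therefore
$$Q\le\left(-\tfrac32+\tfrac13\right)\delta k/n=-\tfrac76\,\delta k/n.$$

On heads with $G\ne A$, we have $\Pr[\Delta\ne0]\le k/n$ and
$$\mathbf E[\Delta]=\frac{|G|X_A-|A|X_G}{kn}=\frac{|G|D_A-|A|D_G}{kn}\le\frac{\delta k}{n}.$$
Hence $Q\le\frac76\delta k/n$. The average over the coin is at most $0$, and (4) gives the first claim.

On heads with $G=A$, the term $\mathbf 1[v\in G](\chi(v)-\chi(u))$ has mean zero by symmetry. Thus $\mathbf E[\Delta]=(\mu|G|-X_G)/k\le-3\delta/4$, and $Q\le-7\delta/12$. The average over the coin is at most $-7\delta/24\le-1/s$. By (4), $\mathbf E[e^{\lambda\Delta}]\le1-\lambda/s\le e^{-\lambda/s}$. ∎

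### 3.3 Proof of Theorem 1

An update has at most one move before the shuffles, and at most $2s$ shuffles. It therefore makes at most $4s+1\le16/\delta+5$ moves.

Divide each update into *steps*. The opening step is the membership change together with the filling of the hole, and each shuffle is one more step. A step changes the excess of at most two committees, each by at most $1$. We stop the process as soon as some excess exceeds $\delta k$. Until then, the hypothesis on $D_A$ in Lemma 6 is satisfied.

By the bound for sampling without replacement, all initial excesses are below $3\delta k/4$, except with probability $n_0\exp(-\delta^2k)$. Assume that they are.

Let $o_G\in\{0,\dots,s\}$ be the number of shuffles of $G$ that remain to be done in the current update, and put
$$Y_G=D_G-o_G/s.$$
An opening step never increases $Y_G$. Indeed, if it touches $G$, then $D_G$ grows by at most $1$ while $o_G$ goes from $0$ to $s$. A shuffle of $G$ changes $Y_G$ by $\Delta+1/s$, and any other shuffle changes it by $\Delta$. By Lemma 6, $e^{\lambda Y_G}$ is therefore a supermartingale as long as $D_G\ge3\delta k/4$, whatever the adversary does.

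An *excursion* of $G$ begins when $D_G$ rises to $3\delta k/4$ or above, and it ends when $D_G$ drops below this value. At its beginning, $Y_G<3\delta k/4+1$. If $D_G>\delta k$, then $Y_G>\delta k-1$. Conditioned on the history up to its beginning, an excursion thus takes $D_G$ above $\delta k$ with probability at most
$$\exp\bigl(-\lambda(\delta k/4-2)\bigr)\le2\exp(-\delta^2k/24).$$
There are at most $(2s+1)T\le11T/\delta$ steps, and each begins at most two excursions. Number the excursions in the order they begin. A union bound over these at most $22T/\delta$ numbers proves the theorem. ∎

*Proof of Corollary 2.* Place all members of committee $i=\sum_pi_p2^p$ at the point $\sum_pi_p2^{-p-1}$, where the $i_p$ are the binary digits of $i$. There are $g=\lceil n/k\rceil$ non-empty committees. A dyadic interval of length $2^{-p}$ contains those in one residue class modulo $2^p$, hence $g2^{-p}\pm1$ of them.

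Choose $p$ with $|I|/4<2^{-p}\le|I|/2$. The arc $I$ contains one such interval and is covered by five. It therefore contains $\Theta(g|I|)$ committees, and at least three. All but at most one are full, so it contains $\Theta(|I|n)$ nodes. Summing the bound of Theorem 1 over these committees gives a bad fraction of at most $\varepsilon+2\delta$. ∎

## 4 Small corrupted fractions

This section proves Theorem 4. We may assume $\eta^2\varepsilon k\ge16$, since otherwise the probability bound is vacuous.

### 4.1 The merge schedule

Suppose that *blocks* arrive one by one and are kept in *runs*. A *merge* forms a new run from the latest block and some of the existing runs. We use the binomial schedule of Bentley and Saxe [BS80].

**Lemma 7.** *For integers $r,i\ge0$, one can process $\binom{r+i}{i}-1$ blocks so that each is merged on arrival, each takes part in at most $r$ merges, and there are never more than $i$ runs.*

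*Proof.* If $r=0$ or $i=0$, there are no blocks. Otherwise, first follow the schedule for $(r-1,i)$. When the next block arrives, merge everything into one run. Leave this run alone, and follow the schedule for $(r,i-1)$. The number of blocks is $\binom{r+i-1}{i}+\binom{r+i-1}{i-1}-1=\binom{r+i}{i}-1$. ∎

### 4.2 The layered scheme

Set
$$B=\lfloor\eta\varepsilon n\rfloor,\qquad N=\min\left\{\lfloor1/\varepsilon\rfloor,\binom{r+j-1}{j-1}\right\},\qquad U=\lfloor\eta NB/4\rfloor.$$
Then $NB\le\eta n$. Since $\binom{r+j-1}{j-1}=\frac j{r+j}\binom{r+j}j\ge\frac1{2r\varepsilon}$, we have $N\ge1/(2r\varepsilon)$. It follows that $U\ge\eta^2n/(32r)$.

**Epochs.** An epoch lasts $U$ updates. At its start, all blocks and runs are discarded, and every node is sent to an independent, uniformly random committee. The nodes sent to $G$ form the *base* of $G$.

**Arrivals.** An *arrival* is a newcomer, or a node released by a repair as described below. It is sent to a uniformly random committee, without joining its base. Each $B$ consecutive arrivals form a block. Completed blocks are merged by the schedule for $(r,j-1)$. When a run is formed, it is *scattered*: each of its nodes is sent to an independent, uniformly random committee. A node drops out of its block, run or base when it leaves the system.

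**Repairs.** When $\eta k$ or more members of the current base of $G$ have left the system, we *repair* $G$. First, the remaining members of the base are released as arrivals. Then each of the $n$ nodes is drawn independently with probability $1/g$. The drawn nodes drop out of their blocks, runs or bases, move to $G$, and form its new base.

**Conditions.** We want the following to hold.

1. Every base, when formed, has between $(1-\eta)k$ and $(1+\eta)k$ members, of which at most $(1+\eta)\varepsilon k$ are bad.
2. No base loses more than $\eta k$ members to repairs of other committees.
3. When a run of $m$ nodes is scattered, each committee receives at most $2m/g+\eta\varepsilon k$ of them, of which at most $(1+\eta)\varepsilon k$ are bad.
4. No committee receives more than $2\eta\varepsilon k$ of the arrivals of one block when they are first placed.

The scheme can check all of this except the clauses about bad nodes. It works out each update before carrying it out. If a checkable clause would be violated, it *freezes*: from this update on, it just puts each newcomer in the committee of the node it replaces. If the violation occurs in the initial assignment, it takes any balanced partition and freezes.

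### 4.3 Proof of Theorem 4

**Moves.** Before freezing, $t$ updates cause at most $t/(\eta k)$ repairs, and each repair releases at most $2k$ nodes. They thus cause at most $3t/\eta$ arrivals. The same count applies within each epoch, so an epoch has fewer than $NB$ arrivals. It completes at most $N-1$ blocks, as Lemma 7 requires.

An arrival accounts for at most $r+1$ moves. A new base costs at most $2k$ moves, and each new epoch costs at most $n$. The total is at most
$$3(r+1)t/\eta+2t/\eta+nt/U=O(rt/\eta^2).$$

**The conditions are likely to hold.** Whenever a base is drawn or a run is scattered, the nodes concerned are already fixed, and at most $\varepsilon n$ of them are bad. The coins are fresh. By (3), Conditions 1 and 3 thus fail for a given draw and committee with probability $\exp(-\Omega(\eta^2\varepsilon k))$. The same holds for Condition 4, where the count is dominated by a binomial variable with mean $B/g\le\eta\varepsilon k$.

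For Condition 2, note that an epoch has at most $U/(\eta k)\le\eta g/4$ repairs. When a base is formed, imagine tossing in secret the coins that its members will use in the next $\lfloor\eta g/4\rfloor$ repairs. Each member is selected by one of these coins with probability at most $\eta/4$, independently of the others. The expected number selected is at most $\eta k/2$. By (3), it exceeds $\eta k$ with probability $\exp(-\Omega(\eta k))$.

As $\eta B\ge1$, there are $O(T)$ epochs, repairs, blocks and merges in $T$ updates. All conditions therefore hold except with probability $O(gT)\exp(-\Omega(\eta^2\varepsilon k))$.

**Sizes and bad fractions.** After an update, a committee consists of its base, its shares of at most $j-1$ runs, and its share of the incomplete block. Bases and shares of runs only shrink after they are formed.

The base has at least $(1-3\eta)k$ members, since it has lost at most $\eta k$ to departures and at most $\eta k$ to other repairs. The runs contain at most $\eta n$ arrivals in total, so the committee has size at most
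$$(1+\eta)k+2\eta k+(j+1)\eta\varepsilon k\le(1+5\eta)k.$$
These bounds use only checkable clauses, and freezing preserves sizes. The sizes are therefore always between $k/2$ and $2k$.

If all the conditions hold, the number of bad members is at most $j(1+\eta)\varepsilon k+2\eta\varepsilon k\le(1+3\eta)j\varepsilon k$. The bad fraction is then at most $\frac{1+3\eta}{1-3\eta}j\varepsilon\le(1+9\eta)j\varepsilon$. ∎

## 5 Lower bounds via decoys

We now prove Theorem 5. The adversary brings in a group of bad nodes, keeps those that land in a target committee, and withdraws the rest to make room for the next group. By itself, this would reveal the target. The adversary therefore also evicts good *decoys* from the target, at the same rate. The scheme then sees a random sequence of updates whose distribution reveals neither the target nor the timing of the attack.

We charge moves to tree vertices in the manner of the information transfer method [PD06]. Binary trees also describe merge schedules [BS80, MSYY14], but we make no assumption that the scheme works by merging.

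Fix $r>R(\varepsilon,\tau)$ and corresponding schemes of cost $r$ with $g\to\infty$. The tree is fixed, and $o(\cdot)$ refers to this limit. Fix also $0<\alpha'<\alpha$, and let $a=\lfloor\alpha'n\rfloor$ and $z=\lfloor(\varepsilon-\alpha)n\rfloor$.

### 5.1 What the scheme sees

The adversary arranges the nodes in $n$ *seats*, which have nothing to do with committees. A newcomer takes the seat of the node it replaces. Every leaf gets its own $2a$ seats. Another $z$ seats hold bad nodes from the start and are never touched. There is room for this because $\varepsilon+(2M-1)\alpha\le1$. All other initial nodes are good.

For an internal vertex $u$, let $P_u$ and $F_u$ be the sets of seats in its left and right subtrees. Put $q_u=a/|P_u|\le1/2$. The *script* of a vertex is defined recursively.

- At a leaf, replace the occupants of all its seats.
- At an internal vertex $u$, run the script of the left child, then *sweep* $u$, and then run the script of the right child. The sweep picks a set $E_u\subseteq P_u$, including each seat independently with probability $q_u$, and replaces the occupants of $E_u$.

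Seats are always handled in a fixed order, and we run the script of the root. Its expected length is at most $3Ma$. By (3), its length is at most $4Ma\le2n$ with probability $1-o(1)$.

Let $\omega$ denote the coins of the scheme, and let $\mathcal E=(E_u)_u$. Since the scheme cannot see statuses, its whole execution is determined by $(\omega,\mathcal E)$.

### 5.2 What the adversary does

The adversary picks a uniformly random leaf $x$ and, independently, a uniformly random target committee $G$. A vertex $u$ is *real* if it is marked and $x$ lies in its right subtree. The sets $P_u$ of the real vertices are disjoint from each other and from the seats of $x$.

Newcomers get their statuses as follows.

- If $u$ is real, a node entering $P_u$ before the sweep of $u$ begins gets an independent label. It is *bad* with probability $q_u$, a good *decoy* with probability $q_u$, and otherwise just good.
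- A node entering a seat during the script of $x$ is bad independently with probability $1/2$.
- All other newcomers are good.

For a real $u$, the set $E_u$ is not picked with fresh coins. It consists of the seats in $P_u$ whose occupants, at the beginning of the sweep, are either **bad nodes outside $G$** or **decoys inside $G$**. All other sweeps use fresh coins. A node that sits in $P_u\setminus E_u$ when the sweep begins is a *survivor* of $u$.

The attack is evaluated at the end of the script of $x$, which we call time $t_x$. For the analysis, we let the script run on to its end. For now we also ignore the limit on the number of bad nodes.

**Lemma 8.** *The variables $x$, $G$, $\omega$ and $\mathcal E$ are independent, and $\mathcal E$ is distributed as in Section 5.1. Conditioned on all four, if $u$ is real, a survivor of $u$ that was in $G$ at the beginning of the sweep is bad with probability $q_u/(1-q_u)$. A node that entered during the script of $x$ is bad with probability $1/2$.*

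*Proof.* Consider a real $u$, and condition on $x$, $G$, $\omega$ and the sets picked in earlier sweeps. This determines the occupants of $P_u$ and their committees when the sweep of $u$ begins. They all entered during the script of the left child of $u$, so they all have labels. No sweep in that script is real, so these labels have not been consulted, and they are still independent with their original distribution.

An occupant is evicted with probability $q_u$, whether it is inside or outside $G$. Hence $E_u$ has the prescribed distribution, whatever we conditioned on. The same is trivially true for the other sweeps, and the first claim follows by induction over the sweeps.

The labels used for $u$ are never consulted again. For a survivor in $G$, the conditioning thus reveals only that it is not a decoy. The statuses chosen during the script of $x$ are never consulted at all. ∎

**Lemma 9.** *With probability $1-o(1)$, there are never more than $\varepsilon n$ bad nodes.*

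*Proof.* The real sets $P_u$ and the seats of $x$ are processed one after another, so there are three kinds of bad nodes. First, there are the $z$ fixed ones. Second, there are the bad survivors of completed real sweeps. Those of one sweep were all in $G$ at the same time, so together they number at most $2kM=o(n)$.

Third, there are the bad nodes in the set currently being processed. At any given step before its sweep, the statuses of its occupants have not been consulted. Their number of bad nodes is thus a sum of independent indicators with mean at most $a$. The same holds for the seats of $x$, and during a sweep the number only falls. By (3) and a union bound over the $O(n)$ steps, it stays below $a+n^{2/3}$ with probability $1-o(1)$.

The total is at most $z+a+o(n)\le(\varepsilon-\alpha+\alpha')n+o(n)$, which is less than $\varepsilon n$ for large $n$. ∎

### 5.3 Proof of Theorem 5

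Let $X$ be the number of bad nodes in $G$ at time $t_x$. For an internal vertex $u$, let $S_u$ be its number of survivors. Let $W_u$ be the number of moves of nodes seated in $P_u$ between the beginning of the sweep of $u$ and the end of the script of $u$. Both are functions of $(\omega,\mathcal E)$.

No move is counted twice in $\sum_uW_u$. To see this, suppose that a seat lies in both $P_u$ and $P_v$, with $u\ne v$. Then one of the two vertices, say $v$, lies in the left subtree of the other. The script of $v$ is then over before the sweep of $u$ begins. Since $\mathcal E$ is independent of $\omega$, the cost bound gives
$$\sum_u\mathbf E[W_u]\le3Mar.\tag{5}$$

If $u$ is real, no survivor of $u$ is replaced before time $t_x$. At least $S_u-W_u$ of them are then in the same committee as when the sweep began. Condition on $(x,\omega,\mathcal E)$. By Lemma 8, $G$ is still uniform, so this committee is $G$ with probability $1/g$ for each such survivor. Likewise, each of the $z$ fixed nodes and each of the $2a$ occupants of $x$ is in $G$ at time $t_x$ with probability $1/g$. Using the conditional probabilities of Lemma 8, we get
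$$g\,\mathbf E[X\mid x,\omega,\mathcal E]\;\ge\;z+a+\sum_{u\text{ real}}\frac{q_u}{1-q_u}\,(S_u-W_u).$$

A marked vertex $u$ is real with probability $|F_u|/(2Ma)$, independently of $(\omega,\mathcal E)$, and these probabilities sum to $h$. Moreover,
$$\frac{q_u}{1-q_u}\,\mathbf E[S_u]=a\qquad\text{and}\qquad\frac{q_u}{1-q_u}\le\frac{2a}{|P_u|}.$$
With $|F_u|\le\kappa|P_u|$ and (5), it follows that
$$g\,\mathbf E[X]\;\ge\;z+a(1+h)-\frac\kappa M\sum_u\mathbf E[W_u]\;\ge\;z+a(1+h-3\kappa r).\tag{6}$$

Now let the adversary stop if it is about to exceed $\varepsilon n$ bad nodes or $2n$ updates. This makes it a legal adversary. By Lemma 9 and the bound on the length of the script, it stops early with probability $o(1)$. The scheme fails against it with probability $o(1)$. Hence $X\le\tau|G|$ at time $t_x$ with probability $1-o(1)$, while $X\le2k$ always. Since $G$ is independent of $x$ and of the execution, $\mathbf E|G|=k$. Thus $\mathbf E[X]\le\tau k+o(k)$.

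Combining this with (6), dividing by $n=gk$ and passing to the limit gives
$$\tau\;\ge\;\varepsilon-\alpha+\alpha'(1+h-3\kappa r).$$
Letting $\alpha'$ increase to $\alpha$ and $r$ decrease to $R(\varepsilon,\tau)$ proves the theorem. ∎

## References

[AS07] B. Awerbuch and C. Scheideler. Towards scalable and robust overlay networks. In *Proc. IPTPS*, 2007.

[AS09] B. Awerbuch and C. Scheideler. Towards a scalable and robust DHT. *Theory of Computing Systems*, 45(2), 2009. Announced at SPAA 2006.

[BS80] J. L. Bentley and J. B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. *Journal of Algorithms*, 1(4), 1980.

[BSS22] S. Bhattacharya, T. Saranurak, and P. Sukprasert. Simple dynamic spanners with near-optimal recourse against an adaptive adversary. In *Proc. ESA*, 2022.

[GGH+11] S. Gambs, R. Guerraoui, H. Harkous, F. Huc, and A.-M. Kermarrec. Scalable and secure aggregation in distributed networks. arXiv:1107.5419, 2011.

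[GHK13] R. Guerraoui, F. Huc, and A.-M. Kermarrec. Highly dynamic distributed computing with Byzantine failures. In *Proc. PODC*, 2013.

[Haj82] B. Hajek. Hitting-time and occupation-time bounds implied by drift analysis with applications. *Advances in Applied Probability*, 14(3), 1982.

[Hoe63] W. Hoeffding. Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association*, 58, 1963.

[HP26] B. Haeupler and A. Paramonov. Maintaining random assignments under adversarial dynamics. arXiv:2604.05606, 2026.

[KS05] K. Kothapalli and C. Scheideler. Supervised peer-to-peer systems. In *Proc. ISPAN*, 2005.

[MSYY14] C. Mathieu, C. Staelin, N. E. Young, and A. Yousefi. Bigtable merge compaction. arXiv:1407.3008, 2014.

[MTZ16] V. Mirrokni, M. Thorup, and M. Zadimoghaddam. Consistent hashing with bounded loads. arXiv:1608.01350, 2016.

[PD06] M. Pătraşcu and E. D. Demaine. Logarithmic lower bounds in the cell-probe model. *SIAM Journal on Computing*, 35(4), 2006.

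[Sch05] C. Scheideler. How to spread adversarial nodes? Rotate! In *Proc. STOC*, 2005.

[SF12] S. Sen and M. J. Freedman. Commensal cuckoo: Secure group partitioning for large-scale services. *Operating Systems Review*, 46(1), 2012.

[ZMR18] M. Zamani, M. Movahedi, and M. Raykova. RapidChain: Scaling blockchain via full sharding. In *Proc. CCS*, 2018.
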